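# A short proof of the error estimate for slender body theory with free ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mori, Ohm and Spirn proved that slender body theory approximates Stokes flow around a fiber of radius $\epsilon$ with free ends to order $\epsilon|\log\epsilon|$, provided the force density is $C^1$ and decays at the ends. We give a short, self-contained proof of this theorem, including its pressure and centerline estimates and the well-posedness on which it rests. The same proof applies to every force density in $H^1$, with no decay condition.

## 1. Setting and results

### 1.1. The problem

Let $X:(-\frac32,\frac32)\to\mathbb R^3$ be a unit-speed $C^2$ curve with $|X''|\le\kappa$ and $|X(s)-X(t)|\ge c_\Gamma|s-t|$. Put $e=X'$. Let $n_1,n_2$ be an orthonormal normal frame with $n_i'=-(X''\cdot n_i)e$. Near the curve we use the coordinates
$$x=X(s)+\rho\,\omega(s,\theta),\qquad \omega=\cos\theta\,n_1+\sin\theta\,n_2 .$$

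The fiber is $\Sigma=\{|s|\le\eta,\ \rho\le r(s)\}$. Its surface is $\Gamma$, and the fluid occupies $\Omega=\mathbb R^3\setminus\Sigma$. We call the points $X(\pm\eta)$ the *tips* and the intervals $1<|s|<\eta$ the *caps*. The radius $r$ is positive and $C^1$ on $(-\eta,\eta)$, is zero elsewhere, and satisfies
$$\eta-1\asymp\epsilon^2,\qquad r(s)^2\asymp\epsilon^2(\eta-|s|),\qquad |rr'|\lesssim\epsilon^2,\qquad s\,r'(s)\le0\ \text{ on the caps}.\tag{1}$$
A force density $f:[-1,1]\to\mathbb R^3$ is transferred to the fiber by a $C^1$ bijection $\varphi:[-1,1]\to[-\eta,\eta]$ with
$$|\varphi(t)-t|+|\varphi'(t)-1|\lesssim\epsilon^2.\tag{2}$$

All implicit constants depend only on $\kappa$, $c_\Gamma$ and the constants in (1) and (2). As in [1], $\epsilon$ is small in terms of these. We write $\ell=|\log\epsilon|$ and $\|\cdot\|=\|\cdot\|_{L^2(\Omega)}$.

Every fiber admitted in [1] satisfies (1) and (2). There $r=\epsilon a$ with $|aa'|\le\bar c_a$. For $|s|<1-\delta_a$ one has $a_0\le a\le1$. On the two remaining intervals $a$ is monotone and equals $(1+O(\epsilon^2))\sqrt{\eta^2-s^2}$.

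Let $\mathcal A$ be the space of vector fields $v\in L^6(\Omega)$ with $\nabla v\in L^2(\Omega)$ whose trace on $\Gamma$ is a function $\bar v(s)$ of $s$ alone. Write $(\nabla v)_{ij}=\partial_jv_i$ and $E(v)=\frac12(\nabla v+\nabla v^T)$. A weak solution of the *slender body PDE* is a pair $(u,p)\in\mathcal A\times L^2(\Omega)$ with $\operatorname{div}u=0$ and
$$\int_\Omega 2E(u):E(v)-p\operatorname{div}v=\int_{-1}^1f(t)\cdot\bar v(\varphi(t))\,dt\qquad\text{for all }v\in\mathcal A.\tag{3}$$

Define the Stokeslet, the doublet and their combination by
$$S(z)=\frac{I}{|z|}+\frac{zz^T}{|z|^3},\qquad D(z)=\frac{I}{|z|^3}-\frac{3zz^T}{|z|^5},\qquad K(z,r)=S(z)+\frac{r^2}2D(z).$$
The *slender body approximation* is
$$U(x)=\frac1{8\pi}\int_{-1}^1K\big(x-X(t),r(t)\big)f(t)\,dt,\qquad P(x)=\frac1{4\pi}\int_{-1}^1\frac{(x-X(t))\cdot f(t)}{|x-X(t)|^3}\,dt.$$
This pair is smooth in a neighborhood of $\overline\Omega$ and solves $\Delta U=\nabla P$, $\operatorname{div}U=0$ there. At infinity, $U=O(|x|^{-1})$ and $|\nabla U|+|P|=O(|x|^{-2})$.

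With $e=e(s)$ and $r=r(s)$, the *centerline approximation* is
$$8\pi U_C(s)=\big[I-3ee^T+(I+ee^T)L(s)\big]f(s)+\int_{-1}^1\Big[S\big(X(s)-X(t)\big)f(t)-\frac{I+ee^T}{|s-t|}f(s)\Big]dt,\tag{4}$$
where
$$L(s)=\log\frac{2(1-s^2)+2\sqrt{(1-s^2)^2+4r^2}}{r^2}.$$

### 1.2. Previous results

The approximation goes back to Keller and Rubinow [3] and Johnson [4]. Mori, Ohm and Spirn introduced problem (3) and proved the first error estimates for it, for closed loops in [2] and for free ends in [1].

The main theorem of [1] is as follows. If $f\in C^1$ and $\|f\|_{C_a}:=\sup|f(t)|/\sqrt{1-t^2}$ is finite, then
$$\|\nabla(U-u)\|+\|P-p\|\lesssim\epsilon\ell\,\|f\|_{C^1}+\epsilon\|f\|_{C_a},$$
$$\|\bar u-U_C\|_{L^2(-1,1)}\lesssim\epsilon\ell^{3/2}\|f\|_{C^1}+\epsilon\ell^{1/2}\|f\|_{C_a}.$$

Later work treats rigid fibers [5, 6] and the force-to-velocity map of closed filaments [7]. I know of no other proof of the free-end theorem.

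### 1.3. What is new

**Theorem.**

**(a)** *If $\|f\|_*^2:=\int_{-1}^1|f(t)|^2\big(1+|\log(1-t^2)|\big)dt$ is finite, then (3) has a unique solution, and $\|\nabla u\|+\|p\|\lesssim\ell^{1/2}\|f\|_*$.*

**(b)** *If $f\in H^1(-1,1)$, then*
$$\|\nabla(U-u)\|+\|P-p\|\lesssim\epsilon\ell\,\|f\|_{H^1},\tag{5}$$
$$\|\bar u-U_C\|_{L^2(-1,1)}\lesssim\epsilon\ell^{3/2}\|f\|_{H^1}.\tag{6}$$

Part (a) is the well-posedness theorem of [1]. Part (b) contains the main theorem of [1], since $\|f\|_{H^1}\lesssim\|f\|_{C^1}$. It also lowers the regularity required of $f$ and removes the decay condition, so that it covers, for example, a uniform force.

Two details of the printed statements in [1] need comment. The weighted norm there lacks the summand $1$, which is needed because $\log(1-t^2)$ vanishes at $t=0$; the function space is the same. Also, the list of constants in the first error estimate omits $a_0$, although the proof there depends on $a_0$ through the Korn constant.

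The main contribution is the proof, which is simpler in three ways.

1. **Korn's inequality is an identity on $\mathcal A$.** A field that depends only on $s$ has a gradient of rank at most one, and this gives Lemma 1. It replaces the extension operator of [1], which requires reflections, a decomposition of the fiber into small cells, and uniform Korn inequalities on varying domains.
2. **One comparison gives all the residual estimates.** We compare the whole kernel with that of a straight cylinder, using only homogeneity. This replaces the integral lemmas of [1] and the term-by-term computations that [1] imports from [2].
3. **One averaging formula gives both the Sobolev and the pressure inequalities**, uniformly in $\epsilon$.

From [1, 2] I keep the energy argument with a boundary corrector, the radial proof of the trace inequality, and the idea that integration in $\theta$ saves a logarithm. The straight cylinder is the classical inner solution [3, 4]. The averaging argument is adapted from work on John domains [8, 9], a theory applied to filaments in [6].

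No result of these papers is assumed. Besides elementary facts about Sobolev spaces and harmonic functions, we use two textbook inequalities [10]:

- the maximal theorem, $\|Mg\|_{L^2}\le C\|g\|_{L^2}$, where $M$ is the Hardy–Littlewood maximal operator;
- the Hardy–Littlewood–Sobolev inequality, $\||x|^{-2}*g\|_{L^6(\mathbb R^3)}\le C\|g\|_{L^2(\mathbb R^3)}$.

## 2. Uniform inequalities and well-posedness

Let $\Phi(s,y)=X(s)+y_1n_1(s)+y_2n_2(s)$. For some $\rho_0\in(0,1)$ depending only on $\kappa$ and $c_\Gamma$, the map $\Phi$ is a $C^1$ diffeomorphism on $\{|s|<\frac32,\ |y|<2\rho_0\}$, and
$$|\Phi(\xi)-\Phi(\xi')|\asymp|\xi-\xi'|.\tag{7}$$
Indeed, on a piece of this cylinder of small fixed length $\lambda$, the matrix $D\Phi$ stays within $\frac12$ of one orthogonal matrix. Points whose $s$-coordinates differ by at least $\lambda$ have images at least $c_\Gamma\lambda-4\rho_0$ apart.

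Put $N=\Phi(\{|s|\le\frac54,\ |y|\le\rho_0\})$ and $d(x)=\operatorname{dist}(x,\Sigma)$. For small $\epsilon$ we have $\eta\le\frac98$ and $r\le\rho_0/4$, so $d\gtrsim1$ outside the interior of $N$. Fix a smooth cutoff $\chi$ equal to $1$ on $[0,\frac32]$ and to $0$ on $[2,\infty)$.

### 2.1. The Korn identity

Let $\mathcal A_0$ consist of the fields in $C_c^1(\mathbb R^3)$ that vanish near the tips and depend only on $s$ in $\Sigma$.

**Lemma 1.** *The space $\mathcal A_0$ is dense in $\mathcal A$ with respect to $\|\nabla\cdot\|$, and*
$$2\|E(v)\|^2=\|\nabla v\|^2+\|\operatorname{div}v\|^2\qquad\text{for all }v\in\mathcal A.$$

*Proof.* Let $v\in\mathcal A_0$. Pointwise,
$$2|E(v)|^2-|\nabla v|^2-(\operatorname{div}v)^2=\operatorname{tr}\big((\nabla v)^2\big)-(\operatorname{tr}\nabla v)^2.$$
The right side has integral zero over $\mathbb R^3$, by Plancherel's theorem. It vanishes in $\Sigma$, because there $\nabla v=\bar v'\otimes\nabla s$ has rank at most one. Its integral over $\Omega$ is therefore zero. It remains to prove density, for which $\epsilon$ is fixed.

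Let $v\in\mathcal A$. Multiply $v$ by $\chi(h|x|)$ and by the two cutoffs $1-\chi\big(h^{-1}\sqrt{(s\pm\eta)^2+\rho^2}\big)$. These factors preserve $\mathcal A$, and their gradients are bounded in $L^3$ as $h\to0$. Since $v\in L^6$, Hölder's inequality shows that the products converge to $v$. So we may assume that $v$ vanishes near the tips and near infinity.

Now $(1-\chi(\rho/r))v$ has compact support in $\Omega$ and can be mollified. Mollify the other part, $\chi(\rho/r)v$, in the variable $s$, keeping $\theta$ and $\rho/r(s)$ fixed. Its trace becomes a function $g\in C_c^\infty(-\eta,\eta)$. Subtracting $\chi(\rho/r)g(s)\in\mathcal A_0$ leaves a field with zero trace, which is a limit of fields in $C_c^\infty(\Omega)\subset\mathcal A_0$. ∎

Define $\tilde f$ on $(-\eta,\eta)$ by $\tilde f(\varphi(t))=f(t)/\varphi'(t)$. Polarizing the identity and using $\operatorname{div}u=0$, we see that (3) is equivalent to
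$$\int_\Omega(\nabla u-pI):\nabla v=\int_{-\eta}^\eta\tilde f\cdot\bar v\,ds\qquad\text{for all }v\in\mathcal A.\tag{8}$$

### 2.2. Sobolev, trace and pressure inequalities

**Lemma 2.** *For each $x\in\Omega$ there is a Lipschitz path $\gamma:[0,\infty)\to\Omega$ with $\gamma(0)=x$, $|\gamma'|\lesssim1$ and $d(\gamma(\tau))\gtrsim d(x)+\tau$.*

*Proof.* Since $d(\gamma(\tau))\ge d(x)-C\tau$, it suffices to arrange that $d(\gamma(\tau))\gtrsim\tau$.

Suppose first that $x$ is not in the interior of $N$. Follow the ray from $x$ that points away from $X(0)$. If it meets $N$, replace the part between its first and last points in $N$ by a path on $\partial N$ of length $\lesssim1$. At unit speed we have both $d\gtrsim1$ and $d\ge\tau-C$, so $d\gtrsim1+\tau$.

Now let $x=\Phi(s,y)$ be in the interior of $N$, say with $s\ge0$. Write $y=|y|\hat y$ with $|\hat y|=1$. By (1), $r\gtrsim\epsilon^2$ and $|r'|\lesssim1$ on $[0,1]$, and $r$ is nonincreasing on $[1,\infty)$. Hence, for some $\Lambda\lesssim1$,
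$$r(s')\le r(s)+\Lambda(s'-s)\qquad\text{for }s'\ge s.$$
Put $\xi(\tau)=\big(s+\tau,\ y+(2\Lambda+1)\tau\hat y\big)$. A point $(s',y')$ at distance less than $\tau$ from $\xi(\tau)$ satisfies
$$s<s'<s+2\tau,\qquad |y'|>r(s)+2\Lambda\tau\ge r(s'),$$
so it does not lie in $\Phi^{-1}(\Sigma)$. By (7), $d(\Phi(\xi(\tau)))\gtrsim\tau$. Follow $\Phi\circ\xi$ until it reaches $\partial N$, which takes time at most $\frac54$, and continue as in the first case. ∎

**Lemma 3.** *For $v\in\mathcal A$,*
$$\|v\|_{L^6(\Omega)}\lesssim\|\nabla v\|,\qquad\int_{-\eta}^\eta\frac{|\bar v(s)|^2}{|\log r(s)|}\,ds\lesssim\|\nabla v\|^2.\tag{9}$$
*If a scalar $q\in L^2(\Omega)$ and a matrix field $F\in L^2(\Omega)$ satisfy $\nabla q=\operatorname{div}F$ as distributions in $\Omega$, then*
$$\|q\|\lesssim\|F\|.\tag{10}$$

*Proof.* Fix $x\in\Omega$ and its path $\gamma$, with $d(\gamma(\tau))\ge2c(d(x)+\tau)$ and $c\asymp1$. Let $h(\tau)=c(h_0+\tau)$, where $h_0$ is either $0$ or $d(x)$. Let $B_\tau$ be the ball with center $\gamma(\tau)$ and radius $h(\tau)$. Then
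$$|x-y|\lesssim h(\tau)\le d(y)\qquad\text{for }y\in B_\tau.\tag{11}$$
Take a smooth radial function $\beta$ of integral one, supported in the unit ball. The averages $\langle g\rangle_\tau=\int g(\gamma+hz)\beta(z)\,dz$ tend to zero as $\tau\to\infty$ when $g\in L^2$ or $g\in L^6$. They satisfy
$$\frac d{d\tau}\langle g\rangle_\tau=\int(\nabla g)(\gamma+hz)\cdot(\gamma'+h'z)\,\beta(z)\,dz.\tag{12}$$

*Sobolev inequality.* Take $h_0=0$. At a Lebesgue point $x$ of $v$, (12) and (11) give
$$|v(x)|\lesssim\int_0^\infty h^{-3}\int_{B_\tau}|\nabla v|\,dy\,d\tau\lesssim\int_\Omega\frac{|\nabla v(y)|}{|x-y|^2}\,dy.$$
Apply the Hardy–Littlewood–Sobolev inequality.

*Trace inequality.* By the Cauchy–Schwarz inequality along a radius,
$$|\bar v(s)|^2\le|\log r(s)|\int_{r(s)}^{\rho_0}\big|\partial_\rho\big(\chi(2\rho/\rho_0)v\big)\big|^2\rho\,d\rho.$$
Divide by $|\log r|$ and integrate in $s$ and $\theta$. The term containing $\chi'$ is controlled by $\|v\|_{L^2(N\cap\Omega)}\lesssim\|v\|_{L^6(\Omega)}$.

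*Pressure inequality.* Extend $F$ by zero and define $q_1$ by $\hat q_1=\xi^T\hat F\xi/|\xi|^2$. Then $\|q_1\|\le\|F\|$, the function $q-q_1$ is harmonic in $\Omega$, and $\nabla(q-q_1)=\operatorname{div}(F-q_1I)$. So we may assume that $q$ is harmonic.

Take $h_0=d(x)$. The mean value property gives $\langle q\rangle_0=q(x)$. For $y\in B_\tau$ we now also have $d(y)\le d(x)+|x-y|\lesssim h(\tau)$. Substitute $\nabla q=\operatorname{div}F$ in (12), integrate by parts in $z$, and use (11):
$$|q(x)|\lesssim\int_0^\infty h^{-4}\int_{B_\tau}|F|\,dy\,d\tau\lesssim\int_{\{y:\,|x-y|\le Cd(y)\}}\frac{|F(y)|}{d(y)^3}\,dy.$$
Multiply by $|q(x)|$ and integrate, first in $x$. With $q$ extended by zero, this gives
$$\|q\|^2\lesssim\int_\Omega|F|\,Mq\lesssim\|F\|\,\|q\|.\qquad∎$$

### 2.3. Proof of part (a)

By (9), $\mathcal A$ is a Hilbert space with norm $\|\nabla v\|$. Let $\operatorname{div}^*$ be the adjoint of $\operatorname{div}:\mathcal A\to L^2(\Omega)$. Testing with $C_c^\infty(\Omega)$ gives $\nabla q=\operatorname{div}(\nabla\operatorname{div}^*q)$, so $\|q\|\lesssim\|\nabla\operatorname{div}^*q\|$ by (10). Thus $\operatorname{div}^*$ is injective with closed range, and $\mathcal A$ is the orthogonal sum of this range and $\ker\operatorname{div}$.

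By (2), $\eta-|\varphi(t)|\asymp1-|t|$. Hence $|\log r(\varphi(t))|\lesssim\ell+|\log(1-t^2)|$. By (9), the right side of (8) is therefore a functional on $\mathcal A$ of norm $\lesssim\ell^{1/2}\|f\|_*$.

Equation (8) says that the Riesz representative of this functional is $u-\operatorname{div}^*p$, with $u\in\ker\operatorname{div}$. The orthogonal decomposition gives existence, uniqueness and the bound. ∎

## 3. Comparison with a straight cylinder

From now on $\|f\|_{H^1}=1$, so $|f|\lesssim1$. We use two weights:
$$m(s)=1+\sup_{t\ne s}\frac{|f(t)-f(s)|}{|t-s|},\qquad\mu(s)=\frac{\epsilon}{r(s)+\epsilon^2}\asymp\big(\eta-|s|+\epsilon^2\big)^{-1/2}.$$
On the caps we set $m=1$. If $f\in C^1$, then $m$ is simply bounded. In general $m\le1+2M(f')$, and we consider only those $s$ for which $m(s)$ is finite. We have
$$\int_{-\eta}^\eta m^2\lesssim1,\qquad\int_{-\eta}^\eta\mu^2\lesssim\ell,\qquad r\mu\le\epsilon,\qquad\epsilon\mu\asymp1\ \text{ for }|s|\ge1-\epsilon^2.\tag{13}$$

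### 3.1. The model flow

Fix $s\in[-1,1]$ and write $e=e(s)$, $r=r(s)$. In this subsection, $\rho$ and $\omega$ are cylindrical coordinates about the tangent line at $X(s)$. For $\rho\asymp r$ and $A,B>0$,
$$\int_{-A}^BK(\rho\omega-\tau e,r)\,d\tau=(I+ee^T)\log(4AB)+W+O\Big(\frac rA+\frac rB\Big),\tag{14}$$
where
$$W=-2(I+ee^T)\log\rho-2ee^T+2\omega\omega^T+\frac{r^2}{\rho^2}\big(I-ee^T-2\omega\omega^T\big).$$
To see this, put $|z|^2=\rho^2+\tau^2$. The limit as $A,B\to\infty$ follows from
$$\int_{-A}^B\frac{d\tau}{|z|}=\log\frac{4AB}{\rho^2}+o(1),\qquad\int_{\mathbb R}\frac{d\tau}{|z|^3}=\frac2{\rho^2},\qquad\int_{\mathbb R}\frac{d\tau}{|z|^5}=\frac4{3\rho^4}.$$
The error term follows because the integrand in (14) is $(I+ee^T)/|\tau|+O(r/\tau^2)$.

Define the model flow by
$$U_s=\frac{Wf(s)}{8\pi},\qquad P_s=\frac{\omega\cdot f(s)}{2\pi\rho},$$
and put $G=(\nabla U,P)$ and $G_s=(\nabla U_s,P_s)$. By the computation above, $G_s$ is given by the same integral as $G$, taken over $t\in\mathbb R$, with
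$$X(t),\ r(t),\ f(t)\qquad\text{replaced by}\qquad X(s)+(t-s)e,\ r(s),\ f(s).$$
This integral converges absolutely.

On the cylinder $\rho=r$, the matrix $W=I-3ee^T-2(I+ee^T)\log r$ is constant, and $\partial_\rho W=-\frac4r(I-\omega\omega^T)$. Let $C_s$ be the circle
$$Y(s,\theta)=X(s)+r(s)\omega(s,\theta),\qquad0\le\theta\le2\pi.$$
On $C_s$ we therefore have
$$(\nabla U_s)e=(\nabla U_s)\partial_\theta\omega=0,\qquad(\nabla U_s-P_sI)\omega=-\frac{f(s)}{2\pi r}.\tag{15}$$
For $s$ in the caps we set $U_s=0$, $P_s=0$ and $f(s)=0$. Then (15) holds for all $|s|<\eta$.

### 3.2. The comparison

For $s,t\in[-1,1]$ and $0\le\rho\le r(s)$, put
$$z_1=X(s)+\rho\omega-X(t),\qquad z_0=\rho\omega-(t-s)e,\qquad R=|t-s|+\rho.$$
By (7), $|z_0|\asymp|z_1|\asymp R$. By Taylor's theorem, $|z_1-z_0|\lesssim R^2$. So $z_0$ and $z_1$ are joined by a path of length $\lesssim R^2$ on which $|z|\gtrsim R$, namely a radial segment and a circular arc. Also $|f(t)-f(s)|\le m(s)R$.

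Hence every kernel $H$ that is smooth away from $0$ and homogeneous of degree $-k$ satisfies
$$|H(z_1)f(t)-H(z_0)f(s)|\lesssim mR^{1-k}.\tag{16}$$
Since $|r(t)^2-r(s)^2|\lesssim\epsilon^2R$, it follows that for $\rho=r(s)$,
$$|r(t)^2H(z_1)f(t)-r(s)^2H(z_0)f(s)|\lesssim\big(m\,r(s)^2+\epsilon^2\big)R^{1-k}.\tag{17}$$

**Lemma 4.** *For $|s|<\eta$, the following bounds hold on $C_s$, with $r,m,\mu$ evaluated at $s$:*
$$|G|\lesssim\mu/\epsilon,\qquad r\,|G-G_s|\lesssim\epsilon(\ell m+\mu),\qquad r^2|\nabla(G-G_s)|\lesssim\epsilon(m+\mu).$$

*Proof.* Let $j\in\{0,1\}$ and $R=|t-s|+r(s)$. In $\nabla^jG$, the Stokeslet and pressure kernels have degree $-2-j$. The doublet kernel has degree $-4-j$ and carries the factor $r(t)^2$.

For $|t|\le1$, (1) gives $\epsilon^2\lesssim r(t)$, and so
$$r(t)^2\le R^2+C\epsilon^2R\le R^2+Cr(t)R.$$
Thus $\epsilon^2\lesssim r(t)\lesssim R$. Since $|Y(s,\theta)-X(t)|\asymp R$ by (7),
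$$|\nabla^jG|\lesssim\int_{-1}^1R^{-2-j}\,dt\lesssim(r+\epsilon^2)^{-1-j}.$$
This proves the first bound. It also proves the other two on the caps, where $G_s=0$ and $\epsilon\mu\asymp1$.

For $|s|\le1$, (16) and (17) give
$$|\nabla^j(G-G_s)|\lesssim m\int_{-1}^1\frac{dt}{R^{1+j}}+\epsilon^2\int_{-1}^1\frac{dt}{R^{3+j}}+\int_{|t|>1}\frac{dt}{R^{2+j}}.$$
Multiply by $r^{1+j}$ and use $\epsilon^2\lesssim r\lesssim\epsilon$.

- The first term gives $O(\epsilon\ell m)$ if $j=0$, and $O(\epsilon m)$ if $j=1$.
- The second gives $O(\epsilon^2/r)=O(\epsilon\mu)$.
- The third gives $O\big(r/(1-|s|+r)\big)=O(r\mu^2)=O(\epsilon\mu)$. ∎

## 4. Proof of part (b)

The tangent vectors of $\Gamma$ are
$$\partial_\theta Y=r\,\partial_\theta\omega,\qquad\partial_sY=(1-rX''\cdot\omega)e+r'\omega.\tag{18}$$
If $n$ is the unit normal pointing into the fiber, then $n\,dS=\nu\,d\theta\,ds$, where
$$\nu=-r(1-rX''\cdot\omega)\omega+rr'e=-r\omega+O(\epsilon^2).$$
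Below, $\max$ denotes the maximum over $C_s$.

### Step 1. The force residual

Define a continuous functional on $\mathcal A$ by
$$\mathcal R(v)=\int_\Omega(\nabla U-PI):\nabla v-\int_{-\eta}^\eta\tilde f\cdot\bar v\,ds.$$
We claim that
$$|\mathcal R(v)|\lesssim\epsilon\ell\,\|\nabla v\|.\tag{19}$$
By Lemma 1 we may take $v\in\mathcal A_0$. Integration by parts gives
$$\mathcal R(v)=\int_{-\eta}^\eta(f^{\rm SB}-\tilde f)\cdot\bar v\,ds,\qquad f^{\rm SB}(s)=\int_0^{2\pi}(\nabla U-PI)\nu\,d\theta.$$

Replacing $\nu$ by $-r\omega$ changes $f^{\rm SB}$ by $O(\epsilon^2\max|G|)$. After this replacement, the model flow contributes exactly $f(s)$, by (15). Since $\int_0^{2\pi}\omega\,d\theta=0$, the remainder $G-G_s$ contributes only through its oscillation on $C_s$. Lemma 4 now gives
$$|f^{\rm SB}-f|\lesssim\epsilon^2\max|G|+r^2\max|\nabla(G-G_s)|\lesssim\epsilon(m+\mu).$$

By (2), $|\tilde f-f|\lesssim\epsilon^2m$ on $[-1,1]$. On the caps, $|\tilde f-f|\lesssim1\asymp\epsilon\mu$. Hence $|f^{\rm SB}-\tilde f|\lesssim\epsilon(m+\mu)$ everywhere, and this bound is $O(1)$ on the caps.

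By (1), $|\log r|\lesssim\ell$ on $[-1,1]$ and $\int_{\rm caps}|\log r|\,ds\lesssim\epsilon^2\ell$. So by (13),
$$\int_{-\eta}^\eta|f^{\rm SB}-\tilde f|^2\,|\log r|\,ds\lesssim\epsilon^2\ell\int_{-1}^1(m^2+\mu^2)\,ds+\epsilon^2\ell\lesssim\epsilon^2\ell^2.$$
The Cauchy–Schwarz inequality and (9) give (19).

### Step 2. The velocity residual

Put
$$g(s,\theta)=U(Y(s,\theta))-U(Y(s,0)).$$
Define $Z=\chi(\rho/r(s))\,g(s,\theta)$ on $\{|s|<\eta,\ r\le\rho\le2r\}$, and $Z=0$ in the rest of $\Omega$. Then $Z\in C^1(\Omega)$ is bounded and has bounded support. The trace of $U-Z$ is $U(Y(s,0))$, which depends only on $s$.

Differentiating $Z$ gives
$$r|\nabla Z|\lesssim(1+|r'|)|g|+|\partial_\theta g|+r|\partial_sg|.$$
By (18),
$$|g|+|\partial_\theta g|\lesssim r\max|(\nabla U)\partial_\theta\omega|,\qquad|\partial_sg|\lesssim\max|(\nabla U)e|+|r'|\max|\nabla U|.$$
By (15), both $|(\nabla U)\partial_\theta\omega|$ and $|(\nabla U)e|$ are at most $|G-G_s|$. In the terms containing $r'$ we use only $|\nabla U|\le|G|$. Lemma 4 then gives
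$$r|\nabla Z|\lesssim r\max|G-G_s|+|rr'|\max|G|\lesssim\epsilon(\ell m+\mu).$$
Each cross section of the support of $Z$ has area at most $3\pi r^2$. So by (13),
$$\|\nabla Z\|^2\lesssim\epsilon^2\int_{-\eta}^\eta(\ell^2m^2+\mu^2)\,ds\lesssim\epsilon^2\ell^2.\tag{20}$$

### Step 3. The energy estimate

Let $w=U-u$ and $q=P-p$. By (8),
$$\int_\Omega(\nabla w-qI):\nabla v=\mathcal R(v)\qquad\text{for all }v\in\mathcal A.$$
Since $\nabla q=\operatorname{div}\nabla w$ in $\Omega$, (10) gives $\|q\|\lesssim\|\nabla w\|$. Take $v=w-Z\in\mathcal A$ and use $\operatorname{div}w=0$, (19) and (20):
$$\|\nabla w\|^2=\int_\Omega(\nabla w-qI):\nabla Z+\mathcal R(w-Z)\lesssim\epsilon\ell\,\|\nabla w\|+\epsilon^2\ell^2.$$
Hence $\|\nabla w\|+\|q\|\lesssim\epsilon\ell$, which is (5).

### Step 4. The centerline estimate

Apply the trace inequality (9) to $w-Z$. Since $|\log r|\lesssim\ell$ on $[-1,1]$,
$$\|U(Y(\cdot,0))-\bar u\|_{L^2(-1,1)}\lesssim\epsilon\ell^{3/2}.$$
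By (13), estimate (6) will follow once we show that
$$|U(Y(s,0))-U_C(s)|\lesssim\epsilon\ell\,(m+\mu)\qquad\text{for }|s|<1.\tag{21}$$

With $z_0,z_1$ as in §3.2, define
$$J(\rho)=\int_{-1}^1\big[S(z_1)f(t)-S(z_0)f(s)\big]dt.$$
Then $J(0)$ is exactly the integral in (4), and it converges by (16). Applying (16) to $H=\nabla S$ gives
$$|J(r)-J(0)|\lesssim m\int_0^r\!\!\int_{-1}^1\frac{dt\,d\rho}{|t-s|+\rho}\lesssim\epsilon\ell m.$$

Now take $\rho=r$. By (17) with $H=D$, freezing the doublet term costs $O\big((mr^2+\epsilon^2)/r\big)=O(\epsilon(m+\mu))$. Thus
$$8\pi U(Y(s,0))=\Big(\int_{-1}^1K(z_0,r)\,dt\Big)f(s)+J(r)+O\big(\epsilon(m+\mu)\big).$$
It remains to compare the matrices
$$\int_{-1}^1K(z_0,r)\,dt\qquad\text{and}\qquad I-3ee^T+(I+ee^T)L(s).$$

Suppose that $1-|s|\ge\epsilon^2$. Use (14) with $A=1+s$ and $B=1-s$, together with
$$0\le L(s)-\log\frac{4(1-s^2)}{r^2}=\log\frac{1+\sqrt{1+4r^2/(1-s^2)^2}}2\le\frac r{1-s^2}.$$
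The two matrices then differ by $O\big(r/(1-|s|)\big)=O(r\mu^2)=O(\epsilon\mu)$.

If $1-|s|<\epsilon^2$, then each matrix is $O(\ell)$, and $\ell\asymp\epsilon\ell\mu$ by (13).

This proves (21) and completes the proof of the theorem. ∎

## 5. The rate in (5) is optimal

Take $X(s)=se$ and $f(t)=t\,n_1$. For $|s|\le\frac12$, with $r=r(s)\asymp\epsilon$ and $|z|^2=(s-t)^2+r^2$,
$$8\pi\,e\cdot U(Y(s,\theta))=r\cos\theta\int_{-1}^1\frac{(s-t)\,t}{|z|^3}\Big(1-\frac{3r(t)^2}{2|z|^2}\Big)dt=-r\cos\theta\,\big(2\ell+O(1)\big).$$
Here we wrote $t=s-(s-t)$ and $t\,r(t)^2=s\,r^2+O(\epsilon^2|s-t|)$. The terms odd in $s-t$ cancel on $|s-t|\le\frac12$.

Let $b(s,\rho)$ be the $\cos\theta$ Fourier coefficient of $e\cdot(U-u)$. Since $u$ does not depend on $\theta$ on $\Gamma$, we have $|b(s,r)|\gtrsim\epsilon\ell$. Also
$$b(s,r)^2\le\int_r^\infty2|b\,\partial_\rho b|\,d\rho\le\int_r^\infty\Big(|\partial_\rho b|^2+\frac{b^2}{\rho^2}\Big)\rho\,d\rho.$$
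Integrating over $|s|\le\frac12$ gives $\|\nabla(U-u)\|\gtrsim\epsilon\ell$.
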